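# Dietz closures are big Cohen–Macaulay module closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** R.G. proved that every Dietz closure on a local domain is contained in the closure defined by a big Cohen–Macaulay module, and asked whether equality can be achieved. We prove that it can, over every Noetherian local ring, and we classify Dietz closures by classes of modules. We then show that a Cohen–Macaulay local domain has finitely many Dietz closures exactly when its completion has finite Cohen–Macaulay type, and we determine all of them in that case. It follows that a largest Dietz closure need not exist, which answers a second question of R.G. Finally, in every prime characteristic and every dimension at least three, we construct a normal domain that is not Cohen–Macaulay and has exactly one Dietz closure and exactly one indecomposable maximal Cohen–Macaulay module.

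## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Noetherian local ring, and a *finite* module is a finitely generated one. A module $B$ is *weakly CM* if every system of parameters is a weakly regular sequence on $B$. It is *big CM* if in addition $\mathfrak mB\ne B$. An *MCM module* is a finite weakly CM module. A module $B$ *generates* $C$ if $C$ is a quotient of a direct sum of copies of $B$.

A *closure operation* $\mathrm{cl}$ assigns to finite modules $N\subseteq M$ a submodule $N^{\mathrm{cl}}_M\supseteq N$ of $M$, idempotently and monotonically in $N$. We write $\mathrm{cl}\le\mathrm{cl}'$ if $N^{\mathrm{cl}}_M\subseteq N^{\mathrm{cl}'}_M$ always. A *Dietz closure* [D, RG1] is a closure operation satisfying the following axioms.

- **(D1)** $f(N^{\mathrm{cl}}_M)\subseteq f(N)^{\mathrm{cl}}_{M'}$ for every linear map $f:M\to M'$.
- **(D2)** If $N^{\mathrm{cl}}_M=N$, then $0^{\mathrm{cl}}_{M/N}=0$.
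- **(D3)** $\mathfrak m^{\mathrm{cl}}_R=\mathfrak m$.
- **(D4)** Let $x_1,\dots,x_{h+1}$ be part of a system of parameters, with $h\ge0$, and put $J=(x_1,\dots,x_h)$. If $f:M\to R/J$ is surjective and $f(v)=x_{h+1}+J$, then $(Rv)^{\mathrm{cl}}_M\cap\ker f\subseteq (Jv)^{\mathrm{cl}}_M$.

Every module $B$ defines a closure operation $\mathrm{cl}_B$ by
$$u\in N^{\mathrm{cl}_B}_M\iff b\otimes u\in\operatorname{im}(B\otimes N\to B\otimes M)\ \text{ for all } b\in B.$$

### Previous results

Dietz [D] showed that $\mathrm{cl}_B$ is a Dietz closure when $B$ is big CM, and that a complete local domain with a Dietz closure has a big CM module. By work of Hochster [Ho] and André [A], big CM modules always exist. For local domains, R.G. proved two main theorems.

1. Every Dietz closure is *contained in* $\mathrm{cl}_B$ for some big CM module $B$ [RG1, Theorem 5.1].
2. The ring is regular if and only if all Dietz closures are trivial [RG1, Theorems 5.9 and 5.10].

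She asked whether every Dietz closure is a big CM module closure, or even a module closure [RG1, Question 5.5]. She also asked whether there is a largest Dietz closure [RG1, §9.2].

Later, [RG2] gave a containment theorem for big CM algebras under an additional axiom. Pérez and R.G. [PR] recast the regularity criterion in terms of test ideals and compared the closures of finite modules over complete rings. New Dietz closures were constructed by Jiang [J] and by Bhatt, Hochster and Ma [BHM]. To my knowledge, both questions have remained open.

### New results

**Theorem A.** *Let $R$ be any Noetherian local ring. A closure operation $\mathrm{cl}$ is a Dietz closure if and only if $\mathrm{cl}=\mathrm{cl}_B$ for a big CM module $B$. Moreover, $B$ can be chosen to contain a single element $b$ such that, for all finite $N\subseteq M$,*
$$N^{\mathrm{cl}}_M=\{u\in M: b\otimes u\in\operatorname{im}(B\otimes N\to B\otimes M)\}.$$

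This replaces containment by equality and answers the first question. Theorem 3.2 deduces a classification of all Dietz closures on $R$.

The next theorem extends the regularity criterion. Let $\delta(R)$ be the number of Dietz closures on $R$, and let $\nu(R)$ be the number of isomorphism classes of indecomposable MCM $\widehat R$-modules.

**Theorem B.** *For every local ring, $\nu(R)\le\delta(R)$. If $R$ is a Cohen–Macaulay local domain, then $\delta(R)$ is finite if and only if $\nu(R)$ is finite. In that case:*

1. *the Dietz closures are exactly the $\mathrm{cl}_X$ with $X$ a nonzero MCM $\widehat R$-module;*
2. *$\mathrm{cl}_X\le\mathrm{cl}_Y$ if and only if $X$ generates $Y$ over $\widehat R$;*
3. *$\delta(R)\le2^{\nu(R)-1}$, and $\delta(R)=1$ if and only if $R$ is regular.*

**Theorem C.** *For any field $k$ and $n\ge1$, the ring $k[[x,y,z]]/(xy-z^{n+1})$ has exactly $1+\binom{n+1}2$ Dietz closures, of which exactly $n$ are maximal. In every dimension $d\ge2$ there is a complete normal hypersurface over $k$ with no largest Dietz closure.*

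One might expect that a normal domain with only one Dietz closure is regular. This holds in dimension at most two, by Theorem B. It fails in every higher dimension.

**Theorem D.** *Let $k$ be a field of characteristic $p>0$, let $d\ge3$, and put*
$$S=k[[x_1,\dots,x_d]],\qquad D=\sum_{i=1}^d x_i^{2p}\frac{\partial}{\partial x_i},\qquad R=\ker D.$$
*Then $R$ is a complete normal local domain of dimension $d$ with an isolated singularity, and $R$ is not Cohen–Macaulay. Every big CM $R$-module is generated by $S$ and has $S$ as a direct summand. Every MCM $R$-module is isomorphic to some $S^n$. The only Dietz closure on $R$ is $\mathrm{cl}_S$, which is tight closure.*

## 2. Proof of Theorem A

Suppose $\mathrm{cl}$ satisfies (D1) and (D2), and write $r(M)=0^{\mathrm{cl}}_M$. Then
$$N^{\mathrm{cl}}_M/N=r(M/N),\qquad f(r(M))\subseteq r(M'),\qquad r(M/r(M))=0 \tag{2.1}$$
for all $N\subseteq M$ and $f:M\to M'$. The last two statements are immediate. In the first, $\subseteq$ follows from (D1). For $\supseteq$, apply (D1) to $M/N\to M/N^{\mathrm{cl}}_M$ and use (D2). Thus $r$ determines $\mathrm{cl}$.

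Every $\mathrm{cl}_B$ satisfies (D1) and (D2), and its associated functor is
$$r_B(M)=\{u\in M: b\otimes u=0\text{ in }B\otimes M\text{ for all }b\in B\}.$$
We use three facts that follow directly from this formula.

- **(a)** If $B$ generates $C$, then $\mathrm{cl}_B\le\mathrm{cl}_C$.
- **(b)** If $C$ is a pure submodule of $B$, then $\mathrm{cl}_B\le\mathrm{cl}_C$.
- **(c)** The closure of a direct sum or product of modules is the intersection of their closures. For products, recall that $-\otimes M$ commutes with products when $M$ is finite.

We first recall why $\mathrm{cl}_B$ is a Dietz closure when $B$ is big CM. Axiom (D3) says that $B\ne\mathfrak mB$. For (D4), take $u\in(Rv)^{\mathrm{cl}_B}_M\cap\ker f$ and $b\in B$, and write $b\otimes u=b'\otimes v$. Applying $1\otimes f$ gives $x_{h+1}b'\in JB$. Hence $b'\in JB$, and $b\otimes u$ lies in the image of $B\otimes Jv$.

Now fix a Dietz closure $\mathrm{cl}$.

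**Definition 2.1.** Let $W$ be any module and $w\in W$. The pair $(W,w)$ is *admissible* if, for every finite $M$ and $u\in M$,
$$w\otimes u=0\text{ in }W\otimes M\quad\Longrightarrow\quad u\in r(M).$$

The pair $(R,1)$ is admissible. A direct limit of admissible pairs is admissible, since tensor products commute with direct limits.

We use Hochster's parameter modifications [Ho] and R.G.'s containment modifications [RG1]. The next two lemmas are tensor versions of the results of [D] and [RG1] that these modifications preserve phantom extensions. In those papers the conclusion drawn is $w\notin\mathfrak mW$, which is the case $M=k$ of admissibility. Keeping track of every $M$ is what gives equality of closures.

Both modifications have the following form. Given $y\in W$ and vectors $v=(v_j)$ and $g_i=(g_{ij})$ in $R^s$, for $1\le i\le h$, put
$$W'=\Big(W\oplus\bigoplus_{i=1}^hRe_i\Big)\Big/\Big\langle v_jy-\sum_ig_{ij}e_i:\ 1\le j\le s\Big\rangle. \tag{2.2}$$
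We again write $w$ for its image in $W'$. By right exactness, if $w\otimes u=0$ in $W'\otimes M$, then there are $z_1,\dots,z_s\in M$ with
$$w\otimes u=y\otimes\sum_jv_jz_j\ \text{ in }W\otimes M,\qquad \sum_jg_{ij}z_j=0\ \text{ for all }i. \tag{2.3}$$

**Lemma 2.2.** *Let $(W,w)$ be admissible. Let $x_1,\dots,x_{h+1}$ be part of a system of parameters, put $J=(x_1,\dots,x_h)$, and suppose $x_{h+1}y\in JW$. Let $W'=(W\oplus R^h)/R(y-\sum_{i\le h}x_ie_i)$. Then $(W',w)$ is admissible.*

*Proof.* Suppose $w\otimes u=0$ in $W'\otimes M$. By (2.3), there is $z\in M$ with $Jz=0$ and $w\otimes u=y\otimes z$ in $W\otimes M$. Put
$$M'=M\oplus R/J,\qquad u'=(u,0),\qquad v'=(z,\,x_{h+1}+J).$$
Since $x_{h+1}y\in JW$, we have $w\otimes u'=y\otimes v'$ in $W\otimes M'$. Hence $w\otimes u'$ vanishes in $W\otimes(M'/Rv')$. Admissibility and (2.1) give $u'\in(Rv')^{\mathrm{cl}}_{M'}$.

The projection $M'\to R/J$ kills $u'$ and sends $v'$ to $x_{h+1}+J$. By (D4), $u'\in(Jv')^{\mathrm{cl}}_{M'}$. But $Jv'=0$, so $u'\in r(M')$. Projecting to $M$ gives $u\in r(M)$. ∎

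**Lemma 2.3.** *Let $(W,w)$ be admissible, let $G=\sum_iRg_i\subseteq R^s$, let $v\in G^{\mathrm{cl}}_{R^s}$, and let $y\in W$. Define $W'$ by (2.2). Then $(W',w)$ is admissible.*

*Proof.* Suppose $w\otimes u=0$ in $W'\otimes M$, and choose $z_j$ as in (2.3). The map $R^s\to M$ defined by the $z_j$ kills $G$. By (D1), it sends $v$ into $r(M)$. Therefore $w\otimes\bar u=0$ in $W\otimes(M/r(M))$. Admissibility gives $\bar u\in r(M/r(M))=0$. ∎

*Proof of Theorem A.* Start with $(W_0,w)=(R,1)$. Given an admissible pair $(W_n,w)$, well-order the set of all data as in Lemmas 2.2 and 2.3 for the module $W_n$. Perform the corresponding modifications one after another, using the current image of $y$ and taking direct limits at limit ordinals. The hypotheses of the lemmas persist under linear maps, so the result $(W_{n+1},w)$ is admissible. The limit $(B,b)=\varinjlim(W_n,w)$ is therefore admissible.

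Any relation $x_{h+1}y\in JB$ comes from a relation in some $W_n$. By construction, the image of $y$ then lies in $JW_{n+1}$. So $B$ is weakly CM. By (D3) and (2.1), $r(k)=0$. Admissibility with $M=k$ then gives $b\notin\mathfrak mB$. Thus $B$ is big CM.

If $v\in G^{\mathrm{cl}}_{R^s}$ and $y\in B$, the relations (2.2) imposed at some stage give $y\otimes v=\sum_ie_i\otimes g_i$ in $B\otimes R^s$. Writing a finite module as $M=R^s/G$, we obtain $r(M)\subseteq r_B(M)$. Hence
$$r(M)\subseteq r_B(M)\subseteq\{u\in M:b\otimes u=0\}\subseteq r(M),$$
where the last inclusion is admissibility. All these modules are equal, and (2.1) finishes the proof. ∎

**Corollary 2.4.** *Let $R$ be a local domain.*

1. *Every Dietz closure satisfies $I^{\mathrm{cl}}N^{\mathrm{cl}}_M\subseteq(IN)^{\mathrm{cl}}_M$. For partial systems of parameters and $0\le a<t$, it also satisfies*
$$(x_1^t,x_2,\dots,x_h)^{\mathrm{cl}}:x_1^a\subseteq(x_1^{t-a},x_2,\dots,x_h)^{\mathrm{cl}},\qquad (x_1,\dots,x_h)^{\mathrm{cl}}:x_{h+1}=(x_1,\dots,x_h)^{\mathrm{cl}}.$$
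2. *The smallest Dietz closure and the smallest big CM module closure, both constructed in [RG1, §4], coincide.*
3. *If $R$ is complete, every lim Cohen–Macaulay closure in the sense of [BHM] is a big CM module closure.*

*Proof.* Big CM module closures have the properties in (1), by [RG1, Lemma 3.2 and Propositions 3.10, 3.11]. Part (2) is immediate. The closures in (3) are Dietz closures by [BHM, §9]. ∎

## 3. Classification over an arbitrary local ring

Write $(-)^\vee=\operatorname{Hom}_R(-,E_R(k))$. The following lemma adapts a duality argument of Pérez and R.G. [PR, §2], which they credit to a conversation with Yao.

**Lemma 3.1.** *Let $P$ and $C$ be modules, and let $\xi\in P$. Suppose that for every finite submodule $L\subseteq C^\vee$,*
$$\{u\in L:\xi\otimes u=0\text{ in }P\otimes L\}\subseteq r_C(L).$$
*Then $P$ generates $C^{\vee\vee}$.*

*Proof.* Suppose $\xi\otimes\varphi=0$ in $P\otimes C^\vee$. This already holds in $P\otimes L$ for some finite submodule $L$ containing $\varphi$. Hence $c\otimes\varphi=0$ for all $c\in C$, and evaluation gives $\varphi=0$.

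So the map $C^\vee\to P\otimes C^\vee$, $\varphi\mapsto\xi\otimes\varphi$, is injective. Its dual is the map $\operatorname{Hom}(P,C^{\vee\vee})\to C^{\vee\vee}$ given by evaluation at $\xi$, which is therefore surjective. ∎

Call a class of weakly CM modules *saturated* if it contains a big CM module and is closed under products, pure submodules, and those homomorphic images that are weakly CM. Such a class is also closed under direct sums, since these are pure in products.

**Theorem 3.2.** *The assignment*
$$\mathrm{cl}\longmapsto\mathcal C(\mathrm{cl})=\{C\text{ weakly CM}:\mathrm{cl}\le\mathrm{cl}_C\}$$
*is an order-reversing bijection from Dietz closures to saturated classes. Its inverse sends $\mathcal C$ to $\bigcap_{C\in\mathcal C}\mathrm{cl}_C$.*

*Proof.* Products and pure submodules of weakly CM modules are weakly CM. By (a)–(c), $\mathcal C(\mathrm{cl})$ has the three required closure properties. By Theorem A, it contains a big CM module $B$ with $\mathrm{cl}_B=\mathrm{cl}$. So it is saturated, and the intersection of the closures of its members is $\mathrm{cl}$.

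Conversely, let $\mathcal C$ be saturated. Consider, up to isomorphism, the pairs $(M,u)$ with $M$ finite and $u\notin r_C(M)$ for some $C\in\mathcal C$. Choose one such $C$ for each pair. Let $B\in\mathcal C$ be the product of these modules and one big CM member of $\mathcal C$. Then $B$ is big CM and $\mathrm{cl}_B=\bigcap_{C\in\mathcal C}\mathrm{cl}_C$. In particular $\mathcal C\subseteq\mathcal C(\mathrm{cl}_B)$.

Now let $C\in\mathcal C(\mathrm{cl}_B)$. Put $P=\prod_{\beta\in B}B\in\mathcal C$ and $\xi=(\beta)_{\beta\in B}$. For finite $L$, the kernel of $u\mapsto\xi\otimes u$ is $r_B(L)$, which lies in $r_C(L)$. By Lemma 3.1, $P$ generates $C^{\vee\vee}$. The module $C^{\vee\vee}$ is weakly CM, because $(-)^{\vee\vee}$ is exact and $R$-linear. Hence $C^{\vee\vee}\in\mathcal C$. The natural map $C\to C^{\vee\vee}$ is pure, so $C\in\mathcal C$. ∎

## 4. Proof of Theorem B

Put $T=\widehat R$. All closure operations in this section are taken over $R$. A nonzero MCM $T$-module is a big CM $R$-module, so it defines a Dietz closure.

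**Lemma 4.1.** *Let $X$ and $Y$ be finite $T$-modules.*

1. *$\mathrm{cl}_X\le\mathrm{cl}_Y$ if and only if $X$ generates $Y$ over $T$.*
2. *If $X$ and $Y$ are indecomposable and $\mathrm{cl}_X=\mathrm{cl}_Y$, then $X\cong Y$.*

Part (1) is a variant of a result in [PR, §2]. The argument for (2) goes back to Roiter's work on divisibility of modules.

*Proof.* (1) One direction is (a). For the other, let $\xi\in X^t$ be a tuple of $T$-generators of $X$. A finite $T$-submodule $L$ of the Matlis dual of $Y$ over $T$ has finite length. So $L$ is finite over $R$, and tensoring a $T$-module with $L$ over $R$ or over $T$ gives the same result. The kernel of $u\mapsto\xi\otimes u$ on $L$ is thus $r_X(L)\subseteq r_Y(L)$. Apply Lemma 3.1 over $T$, together with Matlis duality.

(2) By (1), $X$ and $Y$ generate each other. Thus $X$ is the sum of the images of the composites $X\to Y\to X$. The ring $\operatorname{End}_T(X)$ is local, and $X$ is a finite module over it. By Nakayama's lemma, one of these composites is a unit. So $X$ is a summand of $Y$, and $X\cong Y$. ∎

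This proves $\nu(R)\le\delta(R)$ for every local ring.

**Lemma 4.2.** *Let $R$ be Cohen–Macaulay and let $B$ be a big CM $R$-module. Then $B'=T\otimes_RB$ is a big CM $T$-module, and $\mathrm{cl}_{B'}=\mathrm{cl}_B$.*

*Proof.* Over $R$, the module $B$ generates $B'$ and is pure in it. So the closures agree, by (a) and (b). Also $B'/\mathfrak mB'=B/\mathfrak mB\ne0$.

Let $\mathfrak q$ be a prime of $T$, and put $\mathfrak p=\mathfrak q\cap R$. Choose a partial system of parameters $\mathbf x$ in $\mathfrak p$ of length $\operatorname{ht}\mathfrak p$. By flatness, it is weakly regular on $B'_{\mathfrak q}$.

Since $T$ is Cohen–Macaulay, so is the fibre $T_{\mathfrak q}/\mathfrak pT_{\mathfrak q}$. Choose a sequence $\mathbf z$ in $\mathfrak qT_{\mathfrak q}$ of length $\operatorname{ht}\mathfrak q-\operatorname{ht}\mathfrak p$ that is regular on this fibre. By the local flatness criterion [M, Corollary to Theorem 22.5], $\mathbf z$ is $T_{\mathfrak q}$-regular and each $T_{\mathfrak q}/(z_1,\dots,z_j)$ is flat over $R_{\mathfrak p}$. Hence $\mathbf z$ is weakly regular on $T_{\mathfrak q}\otimes_R(B/\mathbf xB)$. So $\mathbf x,\mathbf z$ is weakly regular on $B'_{\mathfrak q}$, and Rees's lemma [BH, Lemma 1.2.4] gives
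$$\operatorname{Ext}^i_{T_{\mathfrak q}}(\kappa(\mathfrak q),B'_{\mathfrak q})=0\quad\text{for }i<\operatorname{ht}\mathfrak q.$$

Let $y_1,\dots,y_d$ be a system of parameters of $T$, and assume inductively that $y_1,\dots,y_j$ is weakly regular on $B'$, where $j<d$. If $\mathfrak q$ is associated to $B'/(y_1,\dots,y_j)B'$, Rees's lemma shows that the Ext module above is nonzero for $i=j$. Thus $\operatorname{ht}\mathfrak q\le j$, and so $y_{j+1}\notin\mathfrak q$. Therefore $y_{j+1}$ is a nonzerodivisor on that quotient. ∎

We use two published results about a complete Cohen–Macaulay local ring $T$.

- Every big CM $T$-module is a direct limit of MCM $T$-modules (Holm [H, Theorem A]).
- If $T$ has only finitely many indecomposable MCM modules, then $T_{\mathfrak q}$ is regular for every nonmaximal prime $\mathfrak q$ (Auslander; see [HL]).

**Proposition 4.3.** *Let $R$ be a Cohen–Macaulay local domain, and suppose $X_1,\dots,X_n$ are all the indecomposable MCM $T$-modules. For every big CM $R$-module $B$, there is a nonempty $I\subseteq\{1,\dots,n\}$ such that $\mathrm{cl}_B=\mathrm{cl}_X$ with $X=\bigoplus_{i\in I}X_i$.*

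*Proof.* Put $B'=T\otimes_RB$. By Lemma 4.2 and Holm's theorem, $B'=\varinjlim Z_\lambda$ with each $Z_\lambda$ an MCM $T$-module. Let $I$ be the set of $i$ for which there is a pure $T$-linear embedding $X_i\to B'$. Let $U\subseteq B'$ be the sum of the images of all $T$-linear maps $X\to B'$.

*Step 1: $B'=U+\mathfrak m^sB'$ for every $s$.*

Put $Y=\bigoplus_{i=1}^nX_i$ and $\Gamma=\operatorname{End}_T(Y)$, and let $\mathfrak r$ be the Jacobson radical of $\Gamma$. Since the $X_i$ have local endomorphism rings, $\mathfrak r$ contains every non-isomorphism $X_i\to X_j$. Consider the right $\Gamma$-modules $H=\operatorname{Hom}_T(Y,B')$ and $H_0=\operatorname{Hom}_T(Y,U)$.

Let $f:X_i\to B'$ be $T$-linear. If $i\in I$, then $f\in H_0$. Suppose $i\notin I$, and factor $f$ through some $Z_\lambda$. If all the resulting maps $X_i\to Z_\mu$ with $\mu\ge\lambda$ were split injective, their limit $f$ would be pure. So one of them is not split injective. Decompose that $Z_\mu$ into indecomposables. No component $X_i\to X_j$ is an isomorphism, so $f\in H\mathfrak r$.

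Thus $H=H_0+H\mathfrak r$, and by iteration $H=H_0+H\mathfrak r^t$ for all $t$. Since $\Gamma$ is finite over $T$, we have $\mathfrak r^t\subseteq\mathfrak m^s\Gamma$ for large $t$. As $Y$ generates $B'$, Step 1 follows. Since $B'\ne\mathfrak mB'$, it also follows that $I\ne\emptyset$.

*Step 2: $r_X(M)$ has finite length for every finite $R$-module $M$.*

Let $\mathfrak p\ne\mathfrak m$ be a prime of $R$. We claim that some prime $\mathfrak q$ of $T$ lying over $\mathfrak p$ satisfies $X_{\mathfrak q}\ne0$. If $\dim R\ge2$, then $T$ is a normal domain, by Auslander's theorem and Serre's criterion. Then $X$ is faithful, and any $\mathfrak q$ over $\mathfrak p$ works. If $\dim R=1$, then $\mathfrak p=0$, and any associated prime of $X$ works.

The ring $T_{\mathfrak q}$ is regular, so $X_{\mathfrak q}$ is a nonzero free module. If $u\in r_X(M)$, it follows that $1\otimes u=0$ in $T_{\mathfrak q}\otimes_RM$. Since $R_{\mathfrak p}\to T_{\mathfrak q}$ is faithfully flat, $u$ vanishes in $M_{\mathfrak p}$.

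*Step 3: conclusion.*

By (b) and (c), $\mathrm{cl}_{B'}\le\mathrm{cl}_X$. Conversely, let $u\in r_X(M)$, and use Step 2 to choose $s$ with $\mathfrak m^su=0$. Then $b\otimes u=0$ in $B'\otimes_RM$ both for $b\in U$ and for $b\in\mathfrak m^sB'$. By Step 1, $u\in r_{B'}(M)$. Hence $\mathrm{cl}_X=\mathrm{cl}_{B'}=\mathrm{cl}_B$. ∎

*Proof of Theorem B.* Theorem A, Lemma 4.1 and Proposition 4.3 give the finiteness criterion and parts (1) and (2).

Put $n=\nu(R)$. Every subset $I$ that includes the free module $T$ gives the trivial closure. There are $2^{n-1}-1$ other nonempty subsets, so $\delta(R)\le2^{n-1}$.

Consequently $\delta(R)=1$ if and only if $n=1$, that is, if and only if all MCM $T$-modules are free. This holds for regular $T$ by the Auslander–Buchsbaum formula. Conversely, it forces a high syzygy of $k$ to be free, so that $T$, and hence $R$, is regular. ∎

## 5. Proof of Theorem C

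Grade $S=k[[s,t]]$ by $\mathbb Z/(n+1)$, with $\deg s=1$ and $\deg t=-1$. Then
$$R=S_0=k[[s^{n+1},t^{n+1},st]]\cong k[[x,y,z]]/(xy-z^{n+1})$$
is a normal domain. For $0\le j\le n$, the component $S_j=Rs^j+Rt^{n+1-j}$ is MCM of rank one.

Every indecomposable MCM module $X$ is some $S_j$, by Herzog's argument [He]. Indeed, $X$ is reflexive, so it is a summand of $\operatorname{Hom}_R(X^*,S)$. The latter is a finite $S$-module of depth two, and is therefore $S$-free.

For $1\le i\le n$, any $R$-linear map $S_i\to S_j$ is multiplication by some $c\in\operatorname{Frac}S$. Both $cs^i$ and $ct^{n+1-i}$ lie in $S$, so $c\in S$.

Let $\emptyset\ne I\subseteq\{1,\dots,n\}$, and put $a=\min I$ and $b=\max I$. We claim that, for $0\le j\le n$,
$$\bigoplus_{i\in I}S_i\ \text{ generates }\ S_j\iff a\le j\le b.$$
If $a\le j\le b$, use $s^j=s^{j-a}\cdot s^a$ and $t^{n+1-j}=t^{b-j}\cdot t^{n+1-b}$. If $j<a$, every map $S_i\to S_j$ with $i\in I$ has image in $(s^a,t)S$, which does not contain $s^j$. If $j>b$, these images lie in $(s,t^{n+1-b})S$, which does not contain $t^{n+1-j}$. This proves the claim.

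By Theorem B, the nontrivial Dietz closures are exactly the operations
$$\mathrm{cl}_{[a,b]}:=\mathrm{cl}_{S_a\oplus S_b},\qquad 1\le a\le b\le n,$$
and $\mathrm{cl}_{[a,b]}\le\mathrm{cl}_{[a',b']}$ if and only if $[a',b']\subseteq[a,b]$. There are $\binom{n+1}2$ of them, and the maximal ones are $\mathrm{cl}_{S_1},\dots,\mathrm{cl}_{S_n}$. For $n\ge2$, no Dietz closure contains both $\mathrm{cl}_{S_1}$ and $\mathrm{cl}_{S_2}$.

For dimension $d$, take $n\ge2$ and $R'=R[[w_1,\dots,w_{d-2}]]$. Suppose a Dietz closure on $R'$ contains the closures of the MCM modules $R'\otimes_RS_1$ and $R'\otimes_RS_2$. Write it as $\mathrm{cl}_B$ with $B$ big CM. Then $\bar B=B/(\mathbf w)B$ is big CM over $R$. Restricting to modules killed by $\mathbf w$ gives $\mathrm{cl}_{S_1},\mathrm{cl}_{S_2}\le\mathrm{cl}_{\bar B}$, a contradiction. ∎

## 6. Proof of Theorem D

Put $E=k[y]/(y^p)$. Every module over a ring $k[y]/(y^m)$, finite or not, is a direct sum of cyclic modules. Hence an $E$-module is free if and only if $\ker y=\operatorname{im}y^{p-1}$ on it, and in that case $\ker y^{p-1}=\operatorname{im}y$ as well. Free $E$-modules are injective, so the cokernel of an injection between free $E$-modules is free.

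**Lemma 6.1.** *Let $N$ be a module over $k[x,y]/(x^{2p},y^p)$ that is free over $Q=k[x]/(x^{2p})$. If $N$ and $N/x^pN$ are $E$-free, then so is $N/xN$.*

*Proof.* The periodic complex
$$\cdots\xrightarrow{\ y\ }N\xrightarrow{\ y^{p-1}\ }N\xrightarrow{\ y\ }N$$
is a $Q$-free resolution of $Z=N/yN$. Since $N/x^pN$ is $E$-free, $\operatorname{Tor}_1^Q(Z,Q/(x^p))=0$. But for $0<a<2p$,
$$\operatorname{Tor}_1^Q\big(Q/(x^a),Q/(x^p)\big)=\big((x^a)\cap(x^p)\big)/(x^{a+p})\ne0.$$
As $Z$ is a direct sum of cyclic $Q$-modules, it must be free. So $\operatorname{Tor}_1^Q(Z,k)=0$, which says that $\ker y=\operatorname{im}y^{p-1}$ on $N/xN$. ∎

Now let $S$, $D$ and $R$ be as in Theorem D. Put $u_i=x_i^p$ and $\mathfrak n=(x_1,\dots,x_d)S$.

### The ring

We have $k[[u_1,\dots,u_d]]\subseteq R\subseteq S$. So $R$ is a complete local domain with system of parameters $u_1,\dots,u_d$, and $S$ is an MCM $R$-module. Since $R=S\cap\operatorname{Frac}R$, the ring $R$ is normal. The operators $u_i^2\,\partial/\partial x_i$ commute and have $p$-th power zero, so $D^p=0$.

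In $S[1/u_i]$, the element $\tau=x_i/u_i^2$ satisfies $D\tau=1$. If $D^{j+1}s=0$ with $j<p$, then $D^j$ kills $s-\tau^jD^j(s)/j!$. By induction, in $S[1/u_i]$,
$$\ker D^j=\bigoplus_{l<j}R[1/u_i]\,\tau^l\qquad(0\le j\le p). \tag{6.1}$$
In particular, $S[1/u_i]$ is free of rank $p$ over $R[1/u_i]$. By faithfully flat descent, each $R[1/u_i]$ is regular. So $R$ is regular on its punctured spectrum.

### The modules

Fix a big CM $R$-module $B$. Since $d\ge3$, Rees's lemma gives
$$\operatorname{Ext}^i_R(L,B)=0\quad\text{for }i\le2\text{ and }L\text{ of finite length}. \tag{6.2}$$

We study $B$ through the $S$-module $H=\operatorname{Hom}_R(S,B)$, where $(s\varphi)(s')=\varphi(ss')$. Define $R$-linear maps
$$\varepsilon:H\to B,\quad\varepsilon(\varphi)=\varphi(1),\qquad\qquad\nabla:H\to H,\quad\nabla\varphi=-\varphi\circ D.$$
Then $\nabla^p=0$ and
$$\nabla(s\varphi)=s\nabla\varphi+D(s)\varphi. \tag{6.3}$$
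We view $H$ as an $E$-module with $y$ acting as $\nabla$.

**Step 1.** *The map $\varepsilon$ is surjective. Any sequence $x_1^{e_1},\dots,x_d^{e_d}$ with all $e_i\ge1$ is regular on $H$, in any order.*

Put $K_j=\ker D^j\subseteq S$, so that $K_0=0$, $K_1=R$ and $K_p=S$. For $0\le j<p$, the map $D^j$ identifies $K_{j+1}/K_j$ with an ideal $I_j$ of $R$. By (6.1), $R/I_j$ has finite length. By (6.2), $\operatorname{Hom}_R(I_j,B)\cong B$ and $\operatorname{Ext}^1_R(I_j,B)=0$. We obtain exact sequences
$$0\to B\to\operatorname{Hom}_R(K_{j+1},B)\to\operatorname{Hom}_R(K_j,B)\to0.$$
Hence $\varepsilon$ is surjective, and $H$ has a finite filtration with factors $B$. So $u_1,\dots,u_d$ is regular on $H$ in any order. For an arbitrary module, a sequence is regular if and only if a given sequence of positive powers of its terms is regular [St, Tag 07DV]. This gives the second assertion.

**Step 2.** *The module $H$ is $E$-free, and $\varepsilon$ induces an isomorphism $H/\nabla H\cong B$.*

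By (6.1), the map $D^{p-1}:S/D(S)\to R$ has kernel and cokernel of finite length. By (6.2), it becomes an isomorphism after applying $\operatorname{Hom}_R(-,B)$. So every $\varphi\in\ker\nabla$ has the form $s\mapsto D^{p-1}(s)\,b$ for some $b\in B$. Choose $\psi\in H$ with $\psi(1)=b$. Since $D^{p-1}(S)\subseteq R$, we get $\varphi=\psi\circ D^{p-1}=\nabla^{p-1}\psi$. Thus $H$ is $E$-free.

Clearly $\varepsilon\nabla=0$. Conversely, if $\varphi(1)=0$, then $\varphi\circ D^{p-1}=0$, and freeness gives $\varphi\in\nabla H$.

**Step 3.** *The module $H/\mathfrak nH$ is $E$-free.*

We prove by induction on $j$ that
$$H\big/\big(x_1,\dots,x_j,\ u_{j+1}^{a_{j+1}},\dots,u_d^{a_d}\big)H$$
is $E$-free for all choices of $a_i\in\{1,2\}$. These ideals are $D$-stable, so $\nabla$ acts on the quotients by (6.3).

For $j=0$, note that each $u_i$ commutes with $\nabla$. By Steps 1 and 2, the quotient is obtained by repeatedly taking cokernels of injections between free $E$-modules. So it is free.

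For $j\ge1$, put
$$N=H\big/\big(x_1,\dots,x_{j-1},\ u_j^2,\ u_{j+1}^{a_{j+1}},\dots,u_d^{a_d}\big)H.$$
By Step 1, $N$ is the reduction modulo $x_j^{2p}$ of a torsion-free $k[[x_j]]$-module. It is therefore flat, hence free, over $k[x_j]/(x_j^{2p})$. By (6.3), the commutator of $\nabla$ and $x_j$ is $x_j^{2p}$, which is zero on $N$. By induction, both $N$ and $N/x_j^pN$ are $E$-free. Lemma 6.1 shows that $N/x_jN$ is $E$-free, which completes the induction. The case $j=d$ is the assertion.

**Step 4.** *There are a set $\Lambda$ and an $R$-linear map $\theta:S^{(\Lambda)}\to B$ that is an isomorphism modulo $\mathfrak m^t$ for every $t$.*

Choose elements $\varphi_\alpha\in H$, for $\alpha\in\Lambda$, that lift an $E$-basis of $H/\mathfrak nH$. Let $F$ be the free $S$-module with basis $e_{\alpha,j}$, for $\alpha\in\Lambda$ and $0\le j<p$. The $S$-linear map
$$\Psi:F\to H,\qquad e_{\alpha,j}\mapsto\nabla^j\varphi_\alpha,$$
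is an isomorphism modulo $\mathfrak n$. The sequence $x_1,\dots,x_d$ is regular on both modules, so $\Psi$ induces an isomorphism of their $\mathfrak n$-adic associated graded modules [BH, Theorem 1.1.8]. Hence $\Psi$ is an isomorphism modulo every $\mathfrak n^t$, and therefore modulo every $\mathfrak m^t$.

Define $R$-linear endomorphisms of $F$ by
$$\Theta(se_{\alpha,j})=\sum_{i=0}^j\binom jiD^{j-i}(s)\,e_{\alpha,i},\qquad\sigma(se_{\alpha,j})=se_{\alpha,j+1},$$
where $e_{\alpha,p}=0$. The map $\Theta$ is unitriangular, hence invertible. So $\Phi=\Psi\Theta$ is an isomorphism modulo every $\mathfrak m^t$. By (6.3), $\Phi(se_{\alpha,j})=\nabla^j(s\varphi_\alpha)$, and thus $\Phi\sigma=\nabla\Phi$. Passing to cokernels gives the required map
$$\theta:\ S^{(\Lambda)}=F/\sigma F\longrightarrow H/\nabla H\cong B.$$

### Conclusion

The surjectivity of $\varepsilon$ says that $S$ generates $B$.

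Since $B\ne\mathfrak mB$, the set $\Lambda$ is nonempty. Fix $\alpha\in\Lambda$. The composites
$$B\to B/\mathfrak m^tB\cong(S/\mathfrak m^tS)^{(\Lambda)}\xrightarrow{\ \mathrm{pr}_\alpha\ }S/\mathfrak m^tS$$
are compatible as $t$ varies. Since $S$ is complete, they define a map $B\to S$ that is left inverse to the $\alpha$-th component of $\theta$. So $S$ is a direct summand of $B$.

By (a) and (b), $\mathrm{cl}_B=\mathrm{cl}_S$. By Theorem A, this is the only Dietz closure on $R$. Tight closure is a Dietz closure on every complete local domain of characteristic $p$ [D], so it equals $\mathrm{cl}_S$.

If $B$ is finite, then $\Lambda$ is finite, and $\theta$ is an isomorphism by completeness. So every MCM module is some $S^n$, and has rank divisible by $p$. In particular, $R$ is not Cohen–Macaulay. ∎

I do not know whether a nonregular normal local domain of characteristic zero can have a unique Dietz closure.
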